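\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\bt}{\mathbf t}
\newcommand{\sq}{\square}

\begin{document}

\begin{center}
{\large\bf Elliptic hypergeometric functions related to Schur polynomials\\
and the classification of factorized KP tau-functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an elliptic analogue of Milne's hypergeometric series related to Schur polynomials. Its coefficients contain sigma functions of the hook lengths and a sigma function of the size of the partition. We show that it is a KP tau-function which is not of the Orlov--Scherbin form, and we give its fermionic, determinant and Toda lattice representations. We then prove a converse. Take a series over partitions with at most $N\le\infty$ rows. Let its coefficients be nonzero and equal to an arbitrary function of the size times a product of arbitrary functions of pairs of rows, or of the position, arm and leg of each cell. Such a series is a KP tau-function if and only if it is the elliptic series or a series built from the Cauchy determinant.
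\end{abstract}

\tableofcontents

\section*{Introduction}

Hypergeometric series come in three kinds: ordinary, basic and elliptic. For series in Schur polynomials the first two kinds are tied to the Kadomtsev--Petviashvili (KP) hierarchy, whose first equation in Hirota's form is $(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0$. Using free fermions, Orlov and Scherbin \cite{OS} showed that
\begin{equation}\label{OS}
\sum_\lambda r_\lambda\, s_\lambda(\bt^*)\,s_\lambda(\bt),\qquad
r_\lambda=\prod_{(i,j)\in\lambda}r(j-i),
\end{equation}
is a KP tau-function for every function $r$. For special $\bt^*$ it gives the hypergeometric functions of matrix argument and Milne's basic series \cite{Milne}. The series (\ref{OS}) were later identified with generating functions of weighted Hurwitz numbers \cite{GH} and connected with topological recursion \cite{BDKS}.

Two questions arise. Is there an elliptic Milne series which is still a tau-function? Which product formulae for the coefficients give tau-functions at all? Content products are known to be the only weights in (\ref{OS}) which work for all $\bt^*$, see \cite{AMMN,MM}. This does not decide the matter for a series in one set of times. Theta functions appear in \cite[Example 7]{OS}, but only inside $r$, so that the series is still of the form (\ref{OS}).

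We answer both questions. The elliptic series is (\ref{E}) below. Our main Theorem says that this series and the Cauchy series (\ref{C}) are the only KP tau-functions with nonzero factorized coefficients. No regularity of the factors is assumed, and the elliptic curve comes out of the proof. To our knowledge both results are new.

The tools are classical. We use Sato's description of tau-functions \cite{Sato,JM}. The Cauchy determinant behind Milne's coefficients was exploited by Orlov \cite{O}, and we claim no novelty for the tau-function property of (\ref{C}). The Frobenius determinant \cite{F} has been applied to other multiple elliptic series \cite{KN} and to solitons on an elliptic background \cite{SF}. The sigma function solution of the Somos-4 recurrence, which we need in Lemma \ref{ell}, goes back to Ward, Hone and Swart \cite{W,H,HS}.

The paper is arranged as follows. Section 1 defines the series and Section 2 recalls the KP formalism. Section 3 treats the elliptic series and gives examples. The main Theorem is stated in Subsection 4.1, which can be read directly after Section 1.

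Our notation for partitions follows \cite{Mac}. A cell $\sq=(i,j)$ of $\lambda$ has content $c=j-i$ and hook length $h=\lambda_i+\lambda'_j-i-j+1$. We write $(\alpha|\beta)$ for Frobenius coordinates and put $n(\lambda)=\sum(i-1)\lambda_i$. The integers $\nu_i=\lambda_i-i$ are the {\em positions} of $\lambda$. The remaining integers $j-1-\lambda'_j$ are its {\em holes}. Cells correspond to pairs of a position and a smaller hole, and $h$ is their difference. All series are formal in $\bt=(t_1,t_2,\dots)$.

\section{Hypergeometric series related to Schur polynomials}

\subsection{Milne's series and the Cauchy series}

Let $q\ne0$ not be a root of unity. Consider the series
\begin{equation}\label{M}
\sum_\lambda \frac{r_\lambda}{\prod_{\sq\in\lambda}h}\,s_\lambda(\bt),\qquad
\sum_\lambda \frac{r_\lambda\, q^{n(\lambda)}}{\prod_{\sq\in\lambda}(1-q^h)}\,s_\lambda(\bt).
\end{equation}
Put $t_m=\frac1m\sum_{i=1}^N x_i^m$. If $r(c)$ is rational in $c$, the first series is a hypergeometric function of matrix argument. If $r(c)=\prod(1-q^{a_i+c})/\prod(1-q^{b_j+c})$, the second is Milne's series.

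For distinct numbers $z_m$, $m\in\mathbb Z$, define the {\em Cauchy series}
\begin{equation}\label{C}
C_r(z;\bt)=\sum_\lambda
\frac{r_\lambda}{\prod_{(i,j)\in\lambda}\bigl(z_{\lambda_i-i}-z_{j-1-\lambda'_j}\bigr)}\,s_\lambda(\bt).
\end{equation}
For $z_m=m$ this is the first series (\ref{M}). For $z_m=q^m$ it is the second, with $r(c)$ replaced by $-q^{1-c}r(c)$.

\subsection{The elliptic series}

Let $\Lambda\subset\mathbb C$ be a discrete subgroup of rank $2$, $1$ or $0$, with Weierstrass functions $\sigma,\zeta,\wp$. The three ranks correspond to smooth, nodal and cuspidal cubics. In each case $(\wp,\wp')$ identifies $\mathbb C/\Lambda$ with the group of smooth points of the cubic, and every Weierstrass cubic arises in this way. We have
\begin{equation}\label{wp}
\wp(w)-\wp(v)=\frac{\sigma(v+w)\sigma(v-w)}{\sigma(v)^2\sigma(w)^2}.
\end{equation}
Fix $\eta$ with $n\eta\notin\Lambda$ for all $n\ge1$. Put $[x]=\sigma(\eta x)$ and $[n]!=[1]\cdots[n]$. For $[u]\neq0$ define the {\em elliptic series}
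\begin{equation}\label{E}
E_r(u;\bt)=\sum_\lambda\frac{[u+|\lambda|]}{[u]}\,
\frac{r_\lambda}{\prod_{\sq\in\lambda}[h]}\,s_\lambda(\bt).
\end{equation}
We keep this name when $\Lambda$ has rank $1$ or $0$. In (\ref{M}), (\ref{C}) and (\ref{E}), the condition $r(-N)=0$ restricts the sum to partitions with at most $N$ rows.

\subsection{Factorized series}

Fix $1\le N\le\infty$ and call a diagram {\em admissible} if it has at most $N$ rows. Let
\begin{equation}\label{tau}
\tau=\sum_{\lambda\ \mathrm{admissible}}\pi_\lambda s_\lambda(\bt),\qquad
\pi_\emptyset=1,\quad \pi_\lambda\ne0 .
\end{equation}
If two different cells $\sq,\sq'$ in the first $N$ rows can each be added to $\lambda$, put
\[
X_\lambda(\sq,\sq')=\frac{\pi_\lambda\,\pi_{\lambda+\sq+\sq'}}{\pi_{\lambda+\sq}\,\pi_{\lambda+\sq'}} .
\]

\begin{definition}
The series (\ref{tau}) is {\em factorized} if there are nonzero numbers $y_n$ and $\gamma(\sq,\sq')$ such that always
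\begin{equation}\label{fact}
X_\lambda(\sq,\sq')=y_{|\lambda|}\,\gamma(\sq,\sq').
\end{equation}
\end{definition}

This class contains all series with coefficients
\begin{equation}\label{prod}
\phi(|\lambda|)\prod_{i\le k}g_{ik}(\lambda_i,\lambda_k)
\qquad\text{or}\qquad
\phi(|\lambda|)\prod_{(i,j)\in\lambda}F(i,j,\lambda_i,\lambda'_j),
\end{equation}
where $\phi,g_{ik},F$ are arbitrary nonvanishing functions and $g_{ik}(\cdot,0)=1$. Indeed, let $\sq=(i,j)$ and $\sq'=(i',j')$ with $i<i'$. Apart from $\phi$, the only factor affected by both cells is $g_{ii'}$ in the first product and the factor of the cell $(i,j')$ in the second. All other factors cancel in $X_\lambda$.

Let $c,c'$ be the contents of these two cells and let $d=c-c'\ge2$. The same observation gives
\begin{align}
X_\lambda&=\chi_z(c,c'):=\frac{(z_c-z_{c'})(z_{c-1}-z_{c'-1})}{(z_{c-1}-z_{c'})(z_c-z_{c'-1})}
&&\text{for (\ref{C})},\label{XC}\\
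X_\lambda&=\frac{[u+n][u+n+2]}{[u+n+1]^2}\,\frac{[d]^2}{[d-1][d+1]},\quad n=|\lambda|,
&&\text{for (\ref{E})}.\label{XE}
\end{align}

\section{The fermionic description of the KP hierarchy}

\subsection{Fermions and tau-functions}

Let $\psi_m,\psi^*_m$ be free fermions with $[\psi_m,\psi^*_n]_+=\delta_{mn}$. The vacuum satisfies $\psi_m|0\rangle=0$ for $m<0$ and $\psi^*_m|0\rangle=0$ for $m\ge0$. Put $H(\bt)=\sum_{k\ge1}t_k\sum_m\psi_m\psi^*_{m+k}$. The following facts are standard \cite{Sato,JM,AZ,EH}.

\begin{lemma}\label{sato}
A series $\tau=\sum\pi_\lambda s_\lambda(\bt)$ with $\pi_\emptyset=1$ is a KP tau-function if and only if $\pi_{(\alpha|\beta)}=\det\pi_{(\alpha_i|\beta_j)}$ for all partitions. In this case:

{\rm(a)} $\tau=\langle0|e^{H(\bt)}\exp\bigl(\sum_{\alpha,\beta\ge0}(-1)^\beta\pi_{(\alpha|\beta)}\psi_\alpha\psi^*_{-\beta-1}\bigr)|0\rangle$.

{\rm(b)} For $t_m=\frac1m\sum_{i=1}^n x_i^m$,
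\[
\tau=\frac{\det\bigl(x_i^{n-k}F_k(x_i)\bigr)_{i,k=1}^n}{\prod_{i<j}(x_i-x_j)},\qquad
F_k(x)=1+(-1)^{k-1}\sum_{\alpha\ge0}\pi_{(\alpha|k-1)}x^{\alpha+k}.
\]
In particular there are vectors $v_m\in\mathbb C^n$, $m\ge-n$, such that $\pi_\lambda=\det(v_{\nu_1},\dots,v_{\nu_n})$ whenever $\lambda$ has at most $n$ rows.

{\rm(c)} Fix all positions but two, and let $p(m,n)$ be the coefficient whose two remaining positions are $m>n$. For any four free places $k_1>k_2>k_3>k_4$,
\begin{equation}\label{pl}
p(k_1,k_3)p(k_2,k_4)=p(k_1,k_2)p(k_3,k_4)+p(k_1,k_4)p(k_2,k_3).
\end{equation}
The same holds for the transposed coefficients $\pi_{\lambda'}$.
\end{lemma}

\subsection{Two rows and cross-ratios}

\begin{lemma}\label{two}
Let nonzero numbers $p(m,n)$, given for $m>n$ in an interval of integers, satisfy (\ref{pl}). Then $p(m,n)=f_mf_n(z_m-z_n)$ with distinct $z_m$, and so
\[
\frac{p(c-1,c'-1)\,p(c,c')}{p(c,c'-1)\,p(c-1,c')}=\chi_z(c,c'),\qquad c-c'\ge2 .
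\]
The values $\chi_z(c,c-2)$ determine $z$ up to a M\"obius transformation, and hence determine all $\chi_z(c,c')$.
\end{lemma}

\begin{proof}
The skew-symmetric extension of $p$ has vanishing $4\times4$ Pfaffians. It therefore has rank two, and $p(m,n)=\det(v_m,v_n)$ with pairwise independent $v_m\in\mathbb C^2$. In a generic unimodular basis $v_m=f_m(z_m,1)$. Finally, $\chi_z(c,c-2)$ is a cross-ratio of four consecutive points, so any three of them determine the fourth.
\end{proof}

\section{The elliptic series as a tau-function}

\subsection{KP tau-function and fermionic representation}

\begin{prop}\label{main}
Let $z_m$, $m\in\mathbb Z$, be pairwise incongruent modulo $\Lambda$, let $w\notin\Lambda$, and let $r$ be arbitrary. Then
\begin{equation}\label{gen}
\pi_\lambda=\frac{\sigma\bigl(w+\sum_i(z_{\lambda_i-i}-z_{-i})\bigr)}{\sigma(w)}
\prod_{(i,j)\in\lambda}\frac{r(j-i)}{\sigma\bigl(z_{\lambda_i-i}-z_{j-1-\lambda'_j}\bigr)}
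\end{equation}
are the coefficients of a KP tau-function. In particular $E_r(u;\bt)$ and $C_r(z;\bt)$ are KP tau-functions.
\end{prop}

\begin{proof}
Let $\lambda=(\alpha|\beta)$. Its nonnegative positions are the $\alpha_i$ and its negative holes are the $-\beta_j-1$. Put $A_i=z_{\alpha_i}$, $B_j=z_{-\beta_j-1}$ and
\[
f_\alpha=\frac{r(0)\cdots r(\alpha)}{\prod_{0\le m<\alpha}\sigma(z_\alpha-z_m)},\qquad
g_\beta=\frac{r(-1)\cdots r(-\beta)}{\prod_{-\beta\le m<0}\sigma(z_m-z_{-\beta-1})}.
\]
Split the pairs (position, smaller hole) according to the signs of their members. This gives
\[
\pi_\lambda=\prod_i f_{\alpha_i}g_{\beta_i}\cdot
\frac{\sigma\bigl(w+\sum(A_i-B_i)\bigr)}{\sigma(w)}\,
\frac{\prod_{i<j}\sigma(A_i-A_j)\sigma(B_j-B_i)}{\prod_{i,j}\sigma(A_i-B_j)} .
\]
By the Frobenius formula \cite{F}, the product of the last two fractions equals
\[
\det\left(\frac{\sigma(w+A_i-B_j)}{\sigma(w)\,\sigma(A_i-B_j)}\right).
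\]
(For $\Lambda$ of rank less than two the formula follows by a limit.) Hence $\pi_\lambda=\det\pi_{(\alpha_i|\beta_j)}$, and Lemma \ref{sato} applies. The choice $z_m=\eta m$, $w=\eta u$ gives (\ref{E}). The choice $\sigma(x)=x$, $w\to\infty$ gives (\ref{C}).
\end{proof}

\begin{prop}
Put $\rho(0)=r(0)$ and $\rho(c)=r(c)/[c]$ for $c\ne0$. The operators
\[
\hat A_k=\sum_{n=0}^{k-1}\rho(n)\rho(n-1)\cdots\rho(n-k+1)\,\psi_n\psi^*_{n-k},\qquad k\ge1,
\]
commute, and
\begin{equation}\label{ferm}
E_r(u;\bt)=\langle0|e^{H(\bt)}e^{\sum_k\Phi_k\hat A_k}|0\rangle,\qquad
\Phi_k=\frac{[u+k]}{[u][k]} .
\end{equation}
\end{prop}

\begin{proof}
All fermions occurring in the $\hat A_k$ anticommute with each other. Since $[-c]=-[c]$, the hook coefficients of (\ref{E}) are
\begin{equation}\label{hook}
\pi_{(\alpha|\beta)}=(-1)^\beta\rho(\alpha)\rho(\alpha-1)\cdots\rho(-\beta)\,\Phi_{\alpha+\beta+1}.
\end{equation}
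Now apply Lemma \ref{sato}(a).
\end{proof}

\begin{remark}
Up to sign, $\hat A_k$ consists of those terms of the operator $A_k$ of \cite{OS}, built from $\rho$, which contain $\rho(0)$. Accordingly $E_r$ is a singular limit of (\ref{OS}): take the weight $\rho$, replace $\rho(0)$ by $\rho(0)/\varepsilon$, put $t^*_k=\varepsilon\Phi_k$, and let $\varepsilon\to0$. The limit leaves the class (\ref{OS}), as we now show.
\end{remark}

\begin{prop}
Let $[u+n]\ne0$ for $n\ge0$ and $r(c)\neq0$ for $c\ge-2$. Then $E_r(u;\bt)$ is not of the form (\ref{OS}) for any weight and any $\bt^*$.
\end{prop}

\begin{proof}
Suppose it is. By (\ref{hook}), $s_{(a-1|b-1)}(\bt^*)=f_ag_b\Phi_{a+b-1}$ for $a\ge1$ and $b\le3$, with nonzero $f_a,g_b$. The Pieri rule $s_{(a-1|0)}s_{(0|b-1)}=s_{(a|b-1)}+s_{(a-1|b)}$ gives, for $b=1,2$,
\[
\frac1{f_1g_1}\Bigl(\frac{f_{a+1}}{f_a}+\frac{g_{b+1}}{g_b}\Bigr)
=\frac{\Phi_a\Phi_b}{\Phi_{a+b}}
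=\zeta(\eta u)+\zeta(\eta a)+\zeta(\eta b)-\zeta(\eta(u+a+b)).
\]
The second equality is the classical addition formula. Subtracting the two cases, we see that $\zeta(v+\eta)-\zeta(v)$ takes the same value at all the points $v=\eta(u+a+1)$. These points are distinct modulo $\Lambda$. But this is a rational function of degree two on the cubic, a contradiction.
\end{proof}

\subsection{Toda lattice}

Let $w_l=w_0+\eta l\notin\Lambda$ and $f_l\ne0$ for $l\ge0$. Put
\[
\Psi(x,w)=\frac{\sigma(x+w)}{\sigma(x)\sigma(w)}\,e^{-x\zeta(w)},\qquad
\varphi=\sum_{l\ge0}f_l\,s_{(l)}(\bt)\,\Psi(t_1^*,w_l),
\]
and let $\tau_N=\det\bigl(\partial_{t_1}^{i-1}\partial_{t_1^*}^{j-1}\varphi\bigr)_{i,j=1}^N$, $\tau_0=1$. By Jacobi's identity these functions satisfy the Toda equation
\[
\tau_N\,\partial_{t_1}\partial_{t_1^*}\tau_N-\partial_{t_1}\tau_N\,\partial_{t_1^*}\tau_N=\tau_{N-1}\tau_{N+1}.
\]

\begin{prop}
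Put $g_l=[l]!\,f_l\,e^{-t_1^*\zeta(w_l)}\sigma(w_l)^{-N}$. Then
\[
\frac{\tau_N(\bt,t_1^*)}{\tau_N(\mathbf 0,t_1^*)}=E_r(u;\bt),
\]
where $\eta u=t_1^*+w_0+\dots+w_{N-1}$, $r(-N)=0$, and $r(c)=g_{c+N}/g_{c+N-1}$ for $c>-N$.
\end{prop}

\begin{proof}
We use the Frobenius--Stickelberger formula in the form
\[
\det\bigl(\partial_x^{N-j}\Psi(x,a_i)\bigr)_{i,j=1}^N
=\frac{\sigma(x+\sum a_i)}{\sigma(x)}\prod_{i<j}\sigma(a_i-a_j)\prod_i\frac{e^{-x\zeta(a_i)}}{\sigma(a_i)^N}.
\]
To check it, note that the left side divided by the right side is elliptic in each $a_i$ with at most one simple pole. It is therefore constant, and the constant is found as all $a_i\to0$. The degenerate cases follow by a limit.

Expand $\tau_N$ by the Cauchy--Binet formula over $l_i=\lambda_i+N-i$. It remains to use $\det\bigl(\partial_{t_1}^{N-j}s_{(l_i)}\bigr)=s_\lambda$ and
\begin{equation}\label{vand}
\prod_{\sq\in\lambda}\frac1{[h]}=\frac{\prod_{i<j}[l_i-l_j]}{\prod_i[l_i]!}.
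\end{equation}
\end{proof}

\subsection{Determinant formula}

Proposition \ref{main} and Lemma \ref{sato}(b) give an elliptic counterpart of Milne's determinant formula.

\begin{prop}
For $t_m=\frac1m\sum_{i=1}^Nx_i^m$ we have $E_r(u;\bt)=\det\bigl(x_i^{N-k}F_k(x_i)\bigr)/\prod_{i<j}(x_i-x_j)$, where
\[
F_k(x)=1+(-1)^{k-1}\sum_{n\ge k}\frac{[u+n]}{[u][n]}\,
\frac{r(1-k)\cdots r(n-k)}{[k-1]!\,[n-k]!}\,x^n .
\]
\end{prop}

\subsection{Examples}

We use the identities $\sum h=2n(\lambda)+\sum(c+1)$ and $\sum h^2=|\lambda|^2+\sum c^2$ from \cite[I.1]{Mac}.

\begin{example}
For $\Lambda$ of rank one, $[x]=Ae^{Bx^2}(q^{-x/2}-q^{x/2})$. After a change of $r$, the series (\ref{E}) is the second series (\ref{M}) with the extra factor $(1-q^{u+|\lambda|})/(1-q^u)$. Milne's series is the limit $q^u\to0$.
\end{example}

\begin{example}
Let $r(c)=\prod_{i=0}^s[c+a_i]/\prod_{j=1}^s[c+b_j]$ with $\sum a_i=\sum b_j$ and generic $b_j$. For partitions with at most $N$ rows, (\ref{vand}) shows that adding a cell to row $i$ multiplies the coefficient by
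\[
\frac{[u+|\lambda|+1]}{[u+|\lambda|]}\,\frac{r(\nu_i+1)}{[\nu_i+N+1]}
\prod_{k\ne i}\frac{[\nu_i-\nu_k+1]}{[\nu_i-\nu_k]} .
\]
This is an elliptic function of each $\eta\nu_k$, because the numerator and the denominator have equally many factors and equal sums of shifts. So the coefficients are elliptic hypergeometric terms in the sense of \cite{Sp}. Without the factor $[u+|\lambda|]$ they would not be.
\end{example}

\begin{example}
Let $S_0,S_1,\dots=1,1,1,1,2,3,7,23,\dots$ be the Somos-4 sequence. It has the form $S_n=AB^n[u+n]/[1]^{n^2}$, and its companion elliptic divisibility sequence is $W_h=[h]/[1]^{h^2}=1,1,-1,-5,-4,29,\dots$, see \cite{H,HS}. Taking $r(c)=B[1]^{c^2}$ we obtain the KP tau-function
\[
\sum_\lambda\frac{S_{|\lambda|}}{\prod_{\sq\in\lambda}W_h}\,s_\lambda(\bt).
\]
For instance, the Pl\"ucker relation $\pi_{32}-\pi_1\pi_{31}+\pi_3\pi_{11}=0$ reads $\frac35+\frac25-1=0$.
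\end{example}

\section{Classification of factorized tau-functions}

\subsection{Statement}

\begin{theorem}
Let $1\le N\le\infty$. A factorized series (\ref{tau}) is a KP tau-function if and only if it is a Cauchy series $C_r(z;\bt)$ or an elliptic series $E_r(u;\bt)$, with $r(-N)=0$ when $N$ is finite.
\end{theorem}

Sufficiency is Proposition \ref{main}. For $N=1$ every series (\ref{tau}) is a Cauchy series. For $N=2$, Lemma \ref{two} gives $\pi_\lambda=f_{\nu_1}f_{\nu_2}(z_{\nu_1}-z_{\nu_2})$. The two-row coefficients of $C_1(z;\bt)$ have the same form. Their quotient is thus $g_{\nu_1}g_{\nu_2}$, which equals $r_\lambda$ with $r(c)=g_c/g_{c-1}$.

From now on $N\ge3$, and $\tau$ is a factorized tau-function.

\subsection{Local relations}

For $1\le i<N$ put $\gamma_{ij}=\gamma((i,j+1),(i+1,j))$. For $\sq=(i,j)$ put $\sq^+=(i+1,j+1)$. A rectangle {\em at} $\sq$ is one whose upper left cell is $\sq$. A set of cells is {\em addable} to $\lambda$ if it is disjoint from $\lambda$ and the union is an admissible diagram. Denote by $P_m(\alpha,\beta,\delta)$ the statement
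\begin{equation}\label{P}
(\alpha y_{m-1}-1)(\beta y_{m+1}-1)=1-\frac1{\delta y_m}\ne0,
\end{equation}
and put
\[
G_\alpha(m)=\frac{1-(\alpha y_m)^{-1}}{y_{m-1}y_my_{m+1}} .
\]

\begin{lemma}\label{loc}
{\rm(a)} Let $m=|\lambda|+2$. If the rectangle at $(i,j)$ with two rows and three columns is addable to $\lambda$, then $P_m(\gamma_{ij},\gamma_{i,j+1},\delta)$ holds with $\delta=\gamma((i,j+2),(i+1,j))$. If the rectangle with three rows and two columns is addable, then $P_m(\gamma_{ij},\gamma_{i+1,j},\delta)$ holds with $\delta=\gamma((i,j+1),(i+2,j))$.

{\rm(b)} Let $m=|\lambda|+1$. If the $2\times2$ square at $\sq=(i,j)$ and a cell $\sq'$ outside it are both addable to $\lambda$, then
\[
\frac{\gamma(\sq^+,\sq')}{\gamma(\sq,\sq')}=\frac{G_{\gamma_{ij}}(m+1)}{G_{\gamma_{ij}}(m)} .
\]
\end{lemma}

\begin{proof}
Let $p_{ab}$ be the coefficient of the diagram obtained by adding $a-1$ cells to row $i$ and $b$ cells to row $i+1$ of $\lambda$. These numbers satisfy (\ref{pl}).

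(a) By (\ref{fact}),
\[
\gamma_{ij}y_{m-1}=\frac{p_{20}p_{31}}{p_{30}p_{21}},\qquad
\gamma_{i,j+1}y_{m+1}=\frac{p_{31}p_{42}}{p_{41}p_{32}},\qquad
\delta y_m=\frac{p_{30}p_{41}}{p_{40}p_{31}} .
\]
By (\ref{pl}), the claim becomes the identity
\[
\frac{p_{32}p_{10}}{p_{30}p_{21}}\cdot\frac{p_{43}p_{21}}{p_{41}p_{32}}=\frac{p_{43}p_{10}}{p_{41}p_{30}} .
\]
The second claim follows by transposition.

(b) By (\ref{pl}),
\begin{equation}\label{D}
D_\lambda:=\frac{p_{10}p_{32}}{p_{20}p_{31}}
=1-\frac1{X_{\lambda+\sq}((i,j+1),(i+1,j))}=1-\frac1{\gamma_{ij}y_m}.
\end{equation}
Let $\mu$ be the diagram with coefficient $p_{31}$. Then
\[
\frac{D_{\lambda+\sq'}}{D_\lambda}=\frac{X_\mu(\sq^+,\sq')}{X_\lambda(\sq,\sq')}
=\frac{y_{m+2}}{y_{m-1}}\,\frac{\gamma(\sq^+,\sq')}{\gamma(\sq,\sq')} .
\]
Substituting (\ref{D}) for $\lambda$ and for $\lambda+\sq'$ gives the claim.
\end{proof}

\subsection{The sequence $y_n$}

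\begin{lemma}\label{per}
If $y_n$ is eventually periodic, then it is eventually constant.
\end{lemma}

\begin{proof}
Take the vectors $v_m\in\mathbb C^3$ of Lemma \ref{sato}(b). Any three of them are independent. Put $\ell_{a,b}(v)=\det(v,v_a,v_b)$. For $b\ge-3$ and $m\ge b+4$, relation (\ref{fact}) for the diagram with positions $m,b+2,b$ reads
\begin{equation}\label{conic}
\frac{\ell_{b+2,b}\,\ell_{b+3,b+1}}{\ell_{b+3,b}\,\ell_{b+2,b+1}}(v_m)=\gamma_{2,b+4}\;y_{m+2b+8}.
\end{equation}
Let $T$ be a period. For large $m$ divisible by $T$ the right side is a constant $\chi_b$. The quadratic form
\[
Q_b=\ell_{b+2,b}\,\ell_{b+3,b+1}-\chi_b\,\ell_{b+3,b}\,\ell_{b+2,b+1}
\]
is nonzero, since the four linear forms are pairwise non-proportional. It vanishes at all these $v_m$, and also at $v_b,\dots,v_{b+3}$.

Five points, no three of them collinear, lie on only one conic. So all the $Q_b$ are proportional, and $Q_{-3}$ vanishes at every $v_m$. By (\ref{conic}), $y_n$ is constant for $n\ge3$.
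\end{proof}

\begin{lemma}\label{rig}
Suppose that $P_m(\alpha,\beta,\delta)$ holds for all $m\ge m_0$, and that $P_m(\alpha',\beta',\delta')$ holds for $m_0\le m\le m_0+6$. If $(\alpha',\beta')\ne(\alpha,\beta)$, then $y_n$ is eventually periodic.
\end{lemma}

\begin{proof}
Put $w_m=y_my_{m+1}$. Equation (\ref{P}) can be written as
\begin{equation}\label{L}
y_{m-1}y_my_{m+1}=L_m:=\frac{w_{m-1}}\beta+\frac{w_m}\alpha-\frac1{\alpha\beta\delta}.
\end{equation}
Consequently
\begin{equation}\label{cub}
y_m=\frac{w_{m-1}w_m}{L_m},\qquad w_{m-1}w_mw_{m+1}=L_mL_{m+1}.
\end{equation}
Subtract the primed version of (\ref{L}). We get $Aw_{m-1}+Bw_m+C=0$ for $m_0\le m\le m_0+6$, with $(A,B)\ne(0,0)$.

Let $J=\{m_0,\dots,m_0+5\}$. If $AB=0$, then $w$ is constant on $J$. Otherwise $w_m=\ell(w_{m-1})$ for an invertible affine map $\ell$. For $m\in J$ the second equation (\ref{cub}) then equates a fixed cubic polynomial in $w_m$ with a fixed polynomial of degree at most two.

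In both cases $w$ takes at most three values on $J$, and there it is an orbit of an invertible map. Hence for some $T\in\{1,2,3\}$ we have $w_{m+T}=w_m$ for $m=m_0,m_0+1,m_0+2$. By (\ref{cub}), $y_{m+T}=y_m$ for $m=m_0+1,m_0+2$. Since $\alpha y_{m-1}\ne1$, equation (\ref{P}) determines $y_{m+1}$ from $y_{m-1}$ and $y_m$. So $y$ is eventually periodic.
\end{proof}

\begin{lemma}\label{ell}
Suppose that $P_m(1,1,\delta)$ holds for all $m\ge m_0$ and that $y_n$ is not eventually periodic. Then $G_1(m)$ is constant for $m\ge m_0$. Moreover, there are $\Lambda,\eta$ as in Subsection 1.2 and $u\in\mathbb C$ such that for $n\ge m_0$ we have $[u+n]\ne0$ and
\begin{equation}\label{yn}
y_n=\frac{[u+n][u+n+2]}{[u+n+1]^2}\,\frac{[2]^2}{[1][3]} .
\end{equation}
\end{lemma}

\begin{proof}
The relations $P_m$ and $P_{m+1}$ give
\[
y_{m-1}y_m(y_{m+1}-1)=y_my_{m+1}-\delta^{-1}=y_{m+1}y_{m+2}(y_m-1).
\]
Therefore $G_1(m+1)=G_1(m)$. Write this nonzero constant as $-\kappa^{-2}$. Then
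\begin{equation}\label{somos}
y_{m-1}y_m^2y_{m+1}=\kappa^2(1-y_m),\qquad m\ge m_0 .
\end{equation}
This is the Somos-4 map. We solve it directly in order to include singular curves.

Consider the Weierstrass cubic $Y^2+\mu xY+\kappa Y=x^3-x^2$ with its smooth point $R=(0,0)$. The tangent at $R$ is $Y=0$, so $x(2R)=1$. If $Q=(x,Y)$ is on the cubic and $x\ne0$, the third point of the line $RQ$ has abscissa $-\kappa Y/x^2$. The two ordinates over $x$ have product $x^2(1-x)$. So for smooth $Q$,
\begin{equation}\label{add}
x(Q+R)=-\frac{\kappa Y}{x^2},\qquad x(Q+R)\,x(Q-R)=\frac{\kappa^2(1-x)}{x^2}.
\end{equation}

Take $Q=(y_{m_0},\,-y_{m_0}^2y_{m_0+1}/\kappa)$. Both coordinates are nonzero, so we can choose $\mu$ to put $Q$ on the cubic. Suppose $Q$ were singular. Then the line $RQ$ and the vertical line through $Q$ would both meet the cubic doubly at $Q$. This gives $y_{m_0+1}=y_{m_0}$ and $y_{m_0}^4=\kappa^2(1-y_{m_0})$, and (\ref{somos}) would make $y$ eventually constant. Hence $Q$ is smooth.

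By (\ref{somos}), (\ref{add}) and induction, $y_{m_0+n}=x(Q+nR)$ for $n\ge0$. The point $R$ has infinite order because $y$ is not eventually periodic. Uniformize the cubic, and let $\eta$ correspond to $R$. Then $x=\wp-\wp(\eta)$, and for a suitable $u$,
\[
y_n=\wp(\eta(u+n+1))-\wp(\eta),\qquad 1=\wp(2\eta)-\wp(\eta).
\]
Divide the first equation by the second and use (\ref{wp}). This gives (\ref{yn}), and $y_n\ne0$ gives $[u+n]\ne0$.
\end{proof}

\subsection{Proof of the Theorem}

{\em Step 1. Two cases.} We may multiply $y$ by a constant and divide $\gamma$ by the same constant. We claim that after doing so one of the following holds for some $k\ge7$.
\begin{itemize}
\item[(I)] $y_n=1$ for $n\ge k$.
\item[(II)] The conclusions of Lemma \ref{ell} hold with $m_0=k$, and $\gamma_{ij}=1$ whenever $i\ge2$ or $j\ge k$.
\end{itemize}
If $y$ is eventually periodic, Lemma \ref{per} gives (I). Suppose it is not.

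For $i\ge2$, Lemma \ref{loc}(a) gives a relation $P_m(\gamma_{ij},\gamma_{i,j+1},\cdot)$ for all large $m$, since the first row of $\lambda$ can be lengthened at will. For $(i,j)=(2,1)$ it holds for all $m\ge5$. For $i=1$ and $j\ge7$ it holds for at least seven consecutive values $m\ge2j$: take $\lambda=(j-1,j-1,\lambda_3)$ with $0\le\lambda_3\le j-1$.

By Lemma \ref{rig}, $(\gamma_{ij},\gamma_{i,j+1})=(\gamma_{21},\gamma_{22})$ for all these $(i,j)$. In particular $\gamma_{22}=\gamma_{21}$. Normalize this value to $1$ and apply Lemma \ref{ell}. This gives (II).

Call a diagram {\em large} if $\lambda_1\ge k$, and call a cell {\em outer} if it is not among the first $k$ cells of the first row. In both cases, for every outer cell $(i,j)$ with $i<N$, the number $G_{\gamma_{ij}}(m)$ does not depend on $m>k$.

\medskip
{\em Step 2. For outer cells, $\gamma(\sq,\sq')$ depends only on the contents $c,c'$.} Let $\sq=(i,j)$ and $\sq'=(i',j')$ with $i<i'$ and $j>j'$. Then $d=c-c'=(i'-i)+(j-j')$.

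Suppose $i'-i\ge2$. Take the smallest large diagram containing $\sq^+$ and $\sq'$, and delete $\sq'$ and the square at $\sq$. What remains is a large diagram to which Lemma \ref{loc}(b) applies. So $\gamma$ does not change when $\sq$ is replaced by $\sq^+$. In the same way $\sq'$ may be replaced by $(\sq')^+$ if $j-j'\ge2$ and $i'<N$.

For $d\ge3$ these moves bring the two cells into rows $I,I+1$, for any $I$ with $i'-1\le I<N$. Cells in given rows are determined by their contents. This proves the claim for $d\ge3$.

For $d=2$ the value of $\gamma$ is some $\gamma_{ij}$ with $i\ge2$ or $j\ge k$. In case (II) it equals $1$. In case (I) we must show that $\gamma_{ij}=\gamma_{i+1,j+1}$ when $i+2\le N$. Apply Lemma \ref{loc}(a) to the two-row rectangle at $(i,j)$ and to the three-row rectangle at $(i,j+1)$, with diagrams of size at least $k$. The two values of $\delta$ belong to outer cells with the same contents and with $d=3$, so they coincide. Hence
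\[
(\gamma_{ij}-1)(\gamma_{i,j+1}-1)=(\gamma_{i,j+1}-1)(\gamma_{i+1,j+1}-1)\ne0,
\]
which proves the claim. For outer cells we now write $\gamma=\Gamma(c,c')$.

\medskip
{\em Step 3. A model with the same ratios.} Fix $2\le I<N$ and $L\ge k$. Consider the diagrams with $\lambda_1=\dots=\lambda_{I-1}=L$ and at most $I+1$ rows. They are large, and their coefficients form an array $p(\nu_I,\nu_{I+1})$ as in Lemma \ref{two}, on the interval $[-I-1,L-I]$. These intervals exhaust the integers $m\ge-N$.

In case (I), Lemma \ref{two} gives on each interval distinct points $z_m$ with $\chi_z=\Gamma$. They are unique up to a M\"obius transformation, so they can be joined into one sequence of distinct points of the projective line. After one more M\"obius transformation all the points are finite. If $N$ is finite, extend the sequence to $m<-N$ by arbitrary new points. Let $e_\lambda$ be the coefficients of $C_1(z;\bt)$.

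In case (II), put $e_\lambda=[u+|\lambda|]/\prod[h]$. These numbers satisfy (\ref{pl}) by Proposition \ref{main}, and by continuity if $[u]=0$. They are nonzero for large $\lambda$. By (\ref{XE}) and (\ref{yn}), the arrays formed by $\pi$ and by $e$ have the same ratios for $d=2$. By Lemma \ref{two} they have the same ratios for all $d$. Thus
\[
\Gamma(c,c')=\frac{[1][3]}{[2]^2}\,\frac{[d]^2}{[d-1][d+1]} .
\]

In both cases (\ref{XC}), (\ref{XE}) and Step 2 show that $\pi$ and $e$ have the same ratios $X_\lambda(\sq,\sq')$ for every large admissible $\lambda$.

\medskip
{\em Step 4. Comparison.} Put $b_\lambda=\pi_\lambda/e_\lambda$ for large admissible $\lambda$. By Step 3, the ratio $b_{\lambda+\sq}/b_\lambda$ does not change when another cell is added to $\lambda$. All large diagrams to which $\sq$ is addable arise from the smallest one by such additions. So this ratio is a function $\omega(\sq)$ of the outer cell alone.

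By (\ref{D}), $\pi$ and $e$ have the same $D_\lambda$ for large $\lambda$. This says that $\omega(\sq^+)=\omega(\sq)$. Hence $\omega(\sq)=r(c)$ for a nonvanishing function $r$ of the contents $c>-N$. If $N$ is finite, put $r(c)=0$ for $c\le-N$. Then, with a constant $K$,
\begin{equation}\label{end}
\pi_\lambda=K\,r_\lambda e_\lambda
\end{equation}
for all large $\lambda$.

Now let $\lambda$ be any admissible diagram. In (\ref{pl}) take $k_3=\nu_1$, $k_4=\nu_2$ and $k_1>k_2>\max(\nu_1,k)$, keeping the other positions of $\lambda$. This expresses $\pi_\lambda$ through the coefficients of five large admissible diagrams, with a nonzero denominator. By Proposition \ref{main} the right side of (\ref{end}) satisfies the same relation. Therefore (\ref{end}) holds for all $\lambda$.

Finally, $\lambda=\emptyset$ gives $K=1$ in case (I) and $K[u]=1$ in case (II). Thus $\tau=C_r(z;\bt)$ or $\tau=E_r(u;\bt)$. \qed

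\subsection{Products over arms and legs}

The product formulae for norms and principal specializations of Schur, Jack and Macdonald polynomials are of the form (\ref{al}) below. For this form the arbitrary sequence $z$ disappears from the answer.

\begin{prop}
Let $N\ge3$, and let the coefficients of (\ref{tau}) be
\begin{equation}\label{al}
\pi_\lambda=\phi(|\lambda|)\prod_{(i,j)\in\lambda}f(i,j)\,g(\lambda_i-j,\lambda'_j-i)
\end{equation}
with arbitrary nonvanishing functions $\phi,f,g$. Then $\tau$ is a KP tau-function if and only if, for some $r$, it is one of the two series (\ref{M}) or the elliptic series (\ref{E}).
\end{prop}

\begin{proof}
By the Theorem we need only consider $\tau=C_r(z;\bt)$. For $d=2$ we compare (\ref{al}) with (\ref{XC}) and get
\[
\chi_z(c,c-2)=\frac{\phi(n)\phi(n+2)}{\phi(n+1)^2}\,\frac{g(0,0)g(1,1)}{g(1,0)g(0,1)} .
\]
For each $c>2-N$ this holds for all large $n$, since the two cells can be taken below the first row. So $\chi_z(c,c-2)$ is a constant $\chi$. It differs from $0$ and $1$ because the points are distinct.

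Choose $q$ with $(q+1)^2=\chi\,(q^2+q+1)$. The sequence $q^m$, or the sequence $m$ if $q=1$, has the same consecutive cross-ratios as $z$. It is therefore a M\"obius image of $z$. In particular, $q$ is not a root of unity unless $q=1$.

A M\"obius transformation of $z$ multiplies each hook coefficient of (\ref{C}) by a function of $\alpha$ times a function of $\beta$. By Lemma \ref{sato} this only changes $r$. So $\tau$ is one of the series (\ref{M}).
\end{proof}

\section*{Conclusion}

The fermionic representation of Milne's series extends to the elliptic level, and the resulting tau-functions lie outside the class (\ref{OS}). The Theorem shows that within factorized series no further extension exists: the Pl\"ucker relations force either the Cauchy determinant or an arithmetic progression on a cubic.

We have not discussed convergence. The classification assumes that all admissible coefficients are nonzero, so it does not cover specializations at roots of unity or at torsion points. It would be interesting to treat these cases, and to classify factorized series for the BKP hierarchies.

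\end{document}
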